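# Reflection of Colombeau singularities at a jump of any size: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deguchi and Oberguggenberger determined the $\mathcal G^\infty$-singular support of the generalized solution of $u_{tt}=c(x)^2u_{xx}$ with a delta function as initial velocity, when $c$ has one jump and the ratio of the two speeds is below $7+4\sqrt3$. We give a short, self-contained proof that also removes the restriction on the ratio. All the regularized solutions are obtained by rescaling one smooth function. One energy inequality and one conservation law for that function give the theorem.

## 1. Introduction

### Setting

Fix $c_0,c_1>0$ and $T>1/c_0$, and put $S=[0,T]\times\mathbb R$.

A net $(u_\varepsilon)_{0<\varepsilon\le1}$ in $H^\infty(S)$ is *moderate* if each of its Sobolev norms is $O(\varepsilon^{-N})$ for some $N$ as $\varepsilon\downarrow0$. It is *negligible* if each Sobolev norm is $O(\varepsilon^N)$ for every $N$. The Colombeau algebra $\mathcal G_{2,2}(S)$ consists of the moderate nets modulo the negligible ones, and $\mathcal G_{2,2}(\mathbb R)$ is defined likewise.

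The class $U$ of $(u_\varepsilon)$ is *$\mathcal G^\infty$-regular* on a relatively open set $\omega\subset S$ if for each compact $K\subset\omega$ there is a single $N$ such that

$$
\sup_K|\partial^\alpha u_\varepsilon|=O(\varepsilon^{-N})\qquad\text{for all }\alpha. \tag{1}
$$

By Sobolev's inequality, this does not depend on the representative. The complement of the largest such $\omega$ is $\operatorname{sing\,supp}_{\mathcal G^\infty}U$.

Let $a$ and $\psi$ be smooth real functions on $\mathbb R$ with

$$
a>0,\quad a=c_0\ \text{on }(-\infty,-1],\quad a=c_1\ \text{on }[1,\infty),\qquad \operatorname{supp}\psi\subset[-1,1],\quad \int\psi=1. \tag{2}
$$

Let $C$ be the class of $c_\varepsilon(x)=a(x/\varepsilon)$, and let $U_1$ be the class of $\varepsilon^{-1}\psi((x+1)/\varepsilon)$. These regularize a speed that jumps at $x=0$ and the distribution $\delta(x+1)$. We consider

$$
\partial_t^2U=C^2\partial_x^2U\ \text{ in }\mathcal G_{2,2}(S),\qquad U|_{t=0}=0,\quad \partial_tU|_{t=0}=U_1\ \text{ in }\mathcal G_{2,2}(\mathbb R). \tag{3}
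$$

Define four affine functions

$$
\theta_1=-t-\frac{x+1}{c_0},\qquad \theta_2=t-\frac{x+1}{c_0},\qquad \theta_3=t+\frac{x-1}{c_0},\qquad \theta_4=t-\frac1{c_0}-\frac{x}{c_1},
$$

and four segments in $S$,

$$
\Gamma_j=\{\theta_j=0,\ x\le0\}\quad(j=1,2,3),\qquad \Gamma_4=\{\theta_4=0,\ x\ge0\}.
$$

The rays $\Gamma_1$ and $\Gamma_2$ leave the source $(0,-1)$. The ray $\Gamma_2$ meets the interface at $(1/c_0,0)$, where the reflected ray $\Gamma_3$ and the transmitted ray $\Gamma_4$ begin. Let $\Gamma$ be the union of the four rays.

> **Theorem.** Assume (2) and $c_0\ne c_1$. Then (3) has exactly one solution $U$, and $\operatorname{sing\,supp}_{\mathcal G^\infty}U=\Gamma$.

### Previous results

The best previous result I know of is the main theorem of Deguchi and Oberguggenberger [DO, Theorem 4.1]. It gives the same singular support, stated on $0\le t<T$, under two further hypotheses.

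First, $a(y)=c_0+(c_1-c_0)\int_{-\infty}^y\varphi$, where $\varphi$ and $\psi$ are even mollifiers supported in $[-1,1]$ and nondecreasing on $[-1,0]$. Such mollifiers are nonnegative, so (2) holds. Second,

$$
2<\sqrt{c_0/c_1}+\sqrt{c_1/c_0}<4, \tag{4}
$$

that is, $1<\max(c_0/c_1,c_1/c_0)<7+4\sqrt3$.

I know of no proof other than theirs. For the inclusion in $\Gamma$, they exchange the roles of $t$ and $x$, split boundary data into positive and negative parts, and compare solutions of integral equations. They iterate the resulting estimate over time intervals of length $O(\varepsilon)$, and the upper bound in (4) makes each step a contraction. The cases $c_0>c_1$ and $c_0<c_1$ use different systems. The reverse inclusion is indirect. It uses a cancellation of singularities on an auxiliary fifth ray, a regularity result for time-dependent speeds, and an adaptation of the proof of [DHO, Theorem 4.1].

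### What is new

The Theorem holds for every nonzero jump, and it needs no symmetry or monotonicity of $a$ or $\psi$. The main contribution is the proof. The substitution

$$
s=\frac{t-1/c_0}{\varepsilon},\qquad y=\frac x\varepsilon
$$

removes $\varepsilon$ from the scattering problem exactly. This gives one formula for the regularized solutions, (10) below, and both inclusions are read off from it. There is no iteration, no distinction according to the sign of the jump, and no use of time-dependent speeds.

The individual tools are known. The substitution is the usual boundary-layer stretching. Exponential local energy decay in one dimension was proved by Arnold, Geevers, Perugia and Ponomarev [AGPP] for Lipschitz coefficients, and by Datchev and Shapiro [DS] for coefficients of bounded variation. Both state it for a medium that is the same at $\pm\infty$. Lemma 1 proves the version needed here by the weighted energy method of [AGPP], with a simpler choice of weights. Exponential weights on Riemann invariants are also standard in boundary control [CAB].

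No result of these papers is used. Besides calculus and Gronwall's inequality, we need only the following textbook facts.

* If a smooth speed $b(x)$ lies between two positive constants, the Cauchy problem for $u_{tt}=b^2u_{xx}$ with smooth data has a unique global smooth solution. Supports spread at speed at most $\sup b$ [CH, Ch. V].
* Sobolev's inequality, and the interpolation inequality $\|v\|_{H^k(S)}^2\le M_k\|v\|_{L^2(S)}\|v\|_{H^{2k}(S)}$ [AF, Chs. 4–5].

## 2. A scattering problem without $\varepsilon$

Put

$$
f(\sigma)=\frac1{2c_0}\int_{-c_0\sigma}^{\infty}\psi .
$$

Then $f'(\sigma)=\frac12\psi(-c_0\sigma)$. Also $f=0$ for $\sigma\le-1/c_0$, and $f=1/(2c_0)$ for $\sigma\ge1/c_0$.

For $s\le-2/c_0$, the wave $f(s-y/c_0)$ vanishes on $y\ge-1$. For these times it therefore solves

$$
z_{ss}=a(y)^2z_{yy}. \tag{5}
$$

Let $z\in C^\infty(\mathbb R^2)$ be the solution of (5) that equals $f(s-y/c_0)$ for $s\le-2/c_0$.

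On $y\ge1$, the function $z_s+c_1z_y$ is constant along the lines $s+y/c_1=\text{const}$. Followed backward in time, each such line stays in $y\ge1$ and reaches the region where $z=0$. Hence $z_s+c_1z_y=0$ on $y\ge1$. The mirror argument applies to $z-f(s-y/c_0)$ on $y\le-1$. Thus

$$
z(s,y)=\begin{cases}f(s-y/c_0)+r(s+y/c_0),&y\le-1,\\ g(s-y/c_1),&y\ge1,\end{cases} \tag{6}
$$

where $r$ and $g$ are smooth and vanish near $-\infty$.

**Lemma 1.** *There is $\gamma>0$ such that, for each $\alpha$ with $|\alpha|\ge1$ and some constant $M_\alpha$,*

$$
|\partial^\alpha z(s,y)|\le M_\alpha e^{-\gamma|s|}\qquad(s\in\mathbb R,\ |y|\le1). \tag{7}
$$

*Proof.* On $|y|\le1$ we have $z=0$ for $s\le-2/c_0$, so it suffices to consider $s\ge0$. Fix $k\ge0$ and put

$$
w=\partial_s^kz,\qquad p=\frac{w_s}{a}-w_y,\qquad q=\frac{w_s}{a}+w_y .
$$

For $s\ge0$ the term $f(s-y/c_0)$ in (6) is constant. Hence $p(s,-1)=0$ and $q(s,1)=0$.

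Since $w$ solves (5),

$$
p_s+ap_y=-\tfrac12a'(p+q),\qquad q_s-aq_y=\tfrac12a'(p+q).
$$

Multiplying by $2p$ and $2q$ respectively gives

$$
(p^2)_s=-(ap^2)_y-a'pq,\qquad (q^2)_s=(aq^2)_y+a'pq .
$$

Choose $\kappa>0$ with $\kappa a\ge1+|a'|$ on $[-1,1]$. Put $m(y)=\frac12e^{\kappa(y-1)}$, so that $0<m\le\frac12$ there, and set

$$
E(s)=\int_{-1}^1\big((1-m)p^2+(1+m)q^2\big)\,dy .
$$

Integrating by parts and using $m'=\kappa m$, we get

$$
E'=\Big[(1+m)aq^2-(1-m)ap^2\Big]_{y=-1}^{y=1}-\int_{-1}^1m\,\big(\kappa a(p^2+q^2)-2a'pq\big)\,dy .
$$

The boundary term is nonpositive because $p(s,-1)=q(s,1)=0$. The integrand is at least $m(p^2+q^2)$ by the choice of $\kappa$. So $E'\le-2\gamma E$ with $\gamma=m(-1)/3$, which does not depend on $k$. Consequently $\partial_s^kz_s$ and $\partial_s^kz_y$ are $O(e^{-\gamma s})$ in $L^2(-1,1)$ for every $k\ge0$.

By repeated use of $z_{yy}=a^{-2}z_{ss}$, every derivative of $z$ of positive order is a finite linear combination of these functions, with smooth coefficients depending only on $y$. All such derivatives are therefore $O(e^{-\gamma s})$ in $L^2(-1,1)$. Sobolev's inequality in $y$ gives (7). ∎

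Evaluate (6) at $y=\pm1$ and recall that $f'$ has compact support. Lemma 1 shows that each $F\in\{f,r,g\}$ satisfies

$$
|F^{(k)}(\sigma)|\le M_ke^{-\gamma|\sigma|}\qquad(\sigma\in\mathbb R,\ k\ge1). \tag{8}
$$

In particular, $F$ is bounded and has a limit $F_\infty$ at $+\infty$. Integrating the bound (7) for $z_s$ shows that $z$ is bounded on $|y|\le1$ as well.

**Lemma 2.** *None of $f,r,g$ is a polynomial.*

*Proof.* By Lemma 1, $z(s,1)-z(s,-1)\to0$ as $s\to\infty$. By (6), this says that

$$
g_\infty=f_\infty+r_\infty .
$$

Next, (5) gives the momentum balance

$$
\frac{d}{ds}\int_{-1}^1\frac{z_s}{a^2}\,dy=z_y(s,1)-z_y(s,-1).
$$

Integrate over $s\in\mathbb R$. The left side contributes $0$ by Lemma 1, so (6) yields

$$
\frac{g_\infty}{c_1}=\frac{f_\infty-r_\infty}{c_0}.
$$

Solving the two relations gives the classical reflection and transmission coefficients:

$$
f_\infty=\frac1{2c_0},\qquad r_\infty=\frac{c_1-c_0}{c_1+c_0}\,f_\infty,\qquad g_\infty=\frac{2c_1}{c_1+c_0}\,f_\infty .
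$$

All three are nonzero, since $c_0\ne c_1$. As $f,r,g$ vanish near $-\infty$, they are nonconstant. Being bounded, they are not polynomials. ∎

## 3. Proof of the Theorem

**The regularized solutions.** Let $u_\varepsilon$ be the classical solution of $u_{tt}=c_\varepsilon^2u_{xx}$ with $u(0,x)=0$ and $u_t(0,x)=\varepsilon^{-1}\psi((x+1)/\varepsilon)$. We claim that for $\varepsilon<\frac12$ and $t\ge0$,

$$
u_\varepsilon(t,x)=z\Big(\frac{t-1/c_0}{\varepsilon},\frac x\varepsilon\Big)-f\Big(\frac{\theta_1}{\varepsilon}\Big). \tag{9}
$$

The first term solves the equation by (5). The second is a wave of speed $c_0$ that vanishes for $x\ge-\varepsilon$, so it solves the equation too. Near $t=0$ the right side equals $f(\theta_2/\varepsilon)-f(\theta_1/\varepsilon)$. At $t=0$ this vanishes, and its time derivative is

$$
\frac2\varepsilon f'\Big(-\frac{x+1}{c_0\varepsilon}\Big)=\frac1\varepsilon\psi\Big(\frac{x+1}\varepsilon\Big).
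$$

This proves (9). Inserting (6), we obtain

$$
u_\varepsilon(t,x)=\begin{cases}
-f(\theta_1/\varepsilon)+f(\theta_2/\varepsilon)+r(\theta_3/\varepsilon),&x\le-\varepsilon,\\[2pt]
z\big((t-1/c_0)/\varepsilon,\;x/\varepsilon\big),&|x|\le\varepsilon,\\[2pt]
g(\theta_4/\varepsilon),&x\ge\varepsilon.
\end{cases} \tag{10}
$$

**Existence and uniqueness.** By (10) and the bounds of Section 2, $\sup_S|\partial^\alpha u_\varepsilon|=O(\varepsilon^{-|\alpha|})$ for all $\alpha$. By finite propagation speed, the supports lie in a fixed compact subset of $S$. So $(u_\varepsilon)$ is moderate, and its class $U$ solves (3).

Let $d=d_\varepsilon$ be the difference of representatives of two solutions. Its Cauchy data and $n=d_{tt}-c_\varepsilon^2d_{xx}$ are negligible. The energy $e(t)=\int_{\mathbb R}(c_\varepsilon^{-2}d_t^2+d_x^2)\,dx$ satisfies

$$
e'=2\int_{\mathbb R} c_\varepsilon^{-2}\,d_t\,n\,dx\le e+(\min a)^{-2}\|n(t,\cdot)\|_{L^2}^2 .
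$$

By Gronwall's inequality, $\|d_t\|_{L^2(S)}=O(\varepsilon^N)$ for every $N$. Integration in $t$ gives the same for $\|d\|_{L^2(S)}$. Since $d$ is moderate, the interpolation inequality shows that $d$ is negligible.

**$U$ is regular off $\Gamma$.** Let $K\subset S\setminus\Gamma$ be compact. Since $K$ misses each $\Gamma_j$, and in particular the point $(1/c_0,0)$, there is $\eta>0$ such that on $K$:

* $|\theta_1|,|\theta_2|,|\theta_3|\ge\eta$ where $x\le0$;
* $|t-1/c_0|\ge\eta$ where $|x|\le\eta$;
* $|\theta_4|\ge\eta$ where $x\ge0$.

For $\varepsilon<\min(\eta,\frac12)$, apply (7) and (8) to the three lines of (10). This gives

$$
\sup_K|\partial^\alpha u_\varepsilon|=O\big(\varepsilon^{-|\alpha|}e^{-\gamma\eta/\varepsilon}\big)\qquad(|\alpha|\ge1).
$$

Since $u_\varepsilon$ is uniformly bounded, (1) holds with $N=0$.

**$U$ is singular at every point of $\Gamma$.** Let $P=(t_0,x_0)\in\Gamma_j$ be different from the two vertices $(0,-1)$ and $(1/c_0,0)$. Then $x_0\neq0$, and $P$ lies on none of the other three rays. Let $K$ be any sufficiently small compact neighbourhood of $P$ in $S$. For small $\varepsilon$, (10) and (8) give

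$$
u_\varepsilon=\pm F(\theta_j/\varepsilon)+R_\varepsilon\quad\text{on }K,
$$

where $F\in\{f,r,g\}$ and each derivative of $R_\varepsilon$ is bounded uniformly in $\varepsilon$.

Fix $k\ge1$. By Lemma 2 there is $\sigma_k$ with $F^{(k)}(\sigma_k)\ne0$. Since $\partial_x\theta_j$ is a nonzero constant, for small $\varepsilon$ the set $K$ contains a point $(t_0,x)$ at which $\theta_j=\varepsilon\sigma_k$. At that point

$$
|\partial_x^ku_\varepsilon|=|\partial_x\theta_j|^k\,|F^{(k)}(\sigma_k)|\,\varepsilon^{-k}+O(1).
$$

As $k$ is arbitrary, no $N$ satisfies (1) on $K$. Hence $P\in\operatorname{sing\,supp}_{\mathcal G^\infty}U$. The singular support is closed, so it also contains the two vertices. ∎
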